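\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\newcommand{\K}{\mathsf k}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Disjoint cycles and path counting]{Disjoint cycles and the talented monoid\\ a proof via path counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hazrat, Sebandal and Vilela proved that the cycles of a finite graph $E$ are disjoint, or equivalently that its Leavitt path algebra has finite Gelfand-Kirillov dimension, if and only if the talented monoid $T_E$ has a composition series whose factors are cyclic or non-comparable. We give a short self-contained proof. Counting the paths which arrive at a fixed vertex defines a homomorphism from $T_E$ to a monoid of sequences. The kernels of these homomorphisms supply the ideals of $T_E$, and their values give the types of the factors. The same argument yields the formula for the dimension in terms of $T_E$, and hence its invariance under isomorphisms of graded Grothendieck groups.
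\end{abstract}

\maketitle

\section{Introduction}

A finite directed graph $E$, with source and range maps $s$ and $r$, determines the commutative monoid
\begin{equation*}
T_E=\Big\langle\, v(i),\ v\in E^0,\ i\in\mathbb Z \ \Big\vert\ v(i)=\sum_{s(e)=v} r(e)(i+1) \text{ if $v$ is not a sink}\,\Big\rangle,
\end{equation*}
on which $\mathbb Z$ acts by ${}^n v(i)=v(i+n)$. This is the \emph{talented monoid} of Hazrat and Li~\cite{hazli}. It is the positive cone of the graded Grothendieck group of the Leavitt path algebra $L_\K(E)$~\cite{arali}, which is the invariant in the Graded Classification Conjecture~\cite{mathann}. One therefore wants to read the properties of $L_\K(E)$ from $T_E$.

Hazrat, Sebandal and Vilela did this for the Gelfand-Kirillov (GK) dimension. Their main theorem \cite[Theorem~4.2]{hsv} states that three conditions are equivalent: the cycles of $E$ are disjoint; $T_E$ has a composition series with cyclic and non-comparable factors; $\GKdim L_\K(E)$ is finite. They also expressed the dimension through the lengths of two series of ideals \cite[Theorem~4.4]{hsv}. Their proof uses the Confluence Lemma of Ara, Moreno and Pardo~\cite{amp}, the refinement property, the correspondence between ideals and hereditary saturated sets, and the realisation of quotient monoids by quotient graphs. With these tools they describe the periodic vertices and the minimal ideals, and then argue by induction on chains of cycles. The growth of $L_\K(E)$ is taken from Alahmadi, Alsulami, Jain and Zelmanov~\cite{zel}, who derive it from a Gr\"obner-Shirshov basis.

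The only other route to the characterisation that we know of is due to Va\v s~\cite{vas}. It covers arbitrary graphs, which we do not attempt, and proceeds through porcupine-quotient graphs and a classification of terminal vertices. In related work, Hazrat and Va\v s~\cite{hazvas} describe the periodic and the non-comparable elements of $T_E$, and Bock and Sebandal~\cite{bock} match its composition series with block forms of the adjacency matrix. Ko\c c and \"Ozayd\i n~\cite{koc} reprove the theorem of~\cite{zel}, using another basis of $L_\K(E)$ and the partially ordered set of sinks and cycles.

In this note we prove both theorems of~\cite{hsv} directly from the defining relations (Theorems~\ref{main} and~\ref{dimension}). None of the tools listed above is used, nor is the cancellativity of $T_E$. They are replaced by one observation. Fix a vertex $v$, and assign to $w(i)$ the sequence whose $n$-th term is the number of paths of length $n-i$ from $w$ to $v$. \emph{This assignment respects the relations of $T_E$, exactly if $v$ is a sink and up to finitely many terms otherwise} (Lemma~\ref{count}). The resulting homomorphism vanishes on every ideal which omits $v$, so it can be evaluated on a composition factor without first identifying that factor.

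To see what the sequences detect, consider the graphs
\bigskip
\begin{equation*}
\xymatrix{v}
\qquad\qquad\quad
\xymatrix{v \ar@(ul,ur)}
\qquad\qquad\qquad
\xymatrix{v \ar@(lu,ld) \ar@(ru,rd)}
\qquad\qquad\qquad
\xymatrix{w \ar@(ul,ur) \ar[r] & v \ar@(ul,ur)}
\end{equation*}
\smallskip

\noindent
In the first three, the paths from $v$ to $v$ are counted by $1,0,0,\dots$, by $1,1,1,\dots$ and by $1,2,4,\dots$. In the last, the paths from $w$ to $v$ are counted by $0,1,2,\dots$. A periodic element must give a bounded sequence. So a cyclic factor can contain neither two cycles which meet nor two cycles of which one leads to the other.

For graphs without sinks, these sequences are the coordinates in the direct limit description of Krieger's dimension group~\cite{krieger}; our contribution is their use as the only tool for the ideals and subquotients of $T_E$. We also prove the statements on growth instead of quoting them. There the counting of paths follows~\cite{zel}, but the relation $e^*f=\delta_{e,f}\,r(e)$ gives all the linear independence required, so no basis of $L_\K(E)$ is needed.

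Section~\ref{sec2} fixes the terminology for graphs, algebras and monoids. In Section~\ref{sec3} we construct the counting homomorphisms and decide when a subquotient of $T_E$ is cyclic or non-comparable. Section~\ref{sec4} proves the main theorem, then the formula for the dimension, and finally its invariance (Corollary~\ref{invariance}). Only this last corollary relies on a result from the literature.

\subsection{Notations}
All graphs are finite and non-empty, all monoids are commutative, $\K$ is a field and $\mathbb N=\{0,1,2,\dots\}$. The symbol $\subset$ means proper inclusion.

\section{Graphs, algebras and monoids}\label{sec2}

\subsection{Paths and cycles}

Let $E=(E^0,E^1,r,s)$ be a graph. A \emph{sink} is a vertex which is the source of no edge. A \emph{path} $p$ of length $|p|=n$ is a vertex if $n=0$, and otherwise a sequence of edges $e_1\cdots e_n$ with $r(e_i)=s(e_{i+1})$. We say that $w$ \emph{connects to} $v$, and write $w\Rightarrow v$, if there is a path from $w$ to $v$, possibly of length zero.

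A \emph{cycle} is a closed path of positive length whose edges have distinct sources. Cycles which differ only in the base vertex are regarded as the same. Thus, of two distinct cycles, each has an edge which is not in the other. An \emph{exit} of a cycle $C$ is an edge which starts on $C$ and does not belong to $C$. For cycles, $C\Rightarrow D$ means that a vertex of $C$ connects to a vertex of $D$; this holds in particular when they have a common vertex. We say that $E$ has \emph{disjoint cycles} if no two distinct cycles have a common vertex. A \emph{chain of length $m$} is a sequence $C_1\Rightarrow\dots\Rightarrow C_m$ of distinct cycles.

We call a vertex \emph{basic} if it is a sink or lies on a cycle. As $E$ is finite, every vertex connects to a basic vertex.

\begin{lemma}\label{paths}
Let $E$ be a graph with disjoint cycles.
\begin{enumerate}[\upshape(1)]
\item If $e$ is an exit of a cycle $C$, then $r(e)$ does not connect to $C$. Hence $\Rightarrow$ is a partial order on the cycles.

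\smallskip

\item For fixed $d$, there are $O(n^d)$ paths of length at most $n$ which use edges from at most $d$ cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r(e)\Rightarrow s(e)$, then $e$ lies on a cycle, namely $e$ followed by a shortest path back to $s(e)$. For an exit $e$ of $C$ this would be a second cycle meeting $C$, which proves (1). It also shows that an edge lying on no cycle occurs at most once in a path. By (1), a path is determined by its source, the list of its edges which lie on no cycle, and the number of steps it takes along each cycle. The first two data have boundedly many possibilities, and the third has $O(n^d)$.
\end{proof}

\subsection{Leavitt path algebras}

The $\K$-algebra $L_\K(E)$ (see~\cite{lpabook}) has generators $v\in E^0$ and $e,e^*$ for $e\in E^1$, and relations
\begin{gather*}
vw=\delta_{v,w}\,v,\qquad s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\\
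e^*f=\delta_{e,f}\,r(e),\qquad v=\sum_{s(e)=v}ee^*\quad\text{if $v$ is not a sink}.
\end{gather*}
It is $\mathbb Z$-graded, with $v$, $e$, $e^*$ in degrees $0$, $1$, $-1$. Every vertex is non-zero in $L_\K(E)$. Indeed, the algebra acts on the vector space whose basis consists of the infinite paths and the paths ending at a sink (cf.~\cite{chen}): $v$ fixes those starting at $v$, $e$ prefixes $e$ where possible, $e^*$ deletes an initial $e$, and in all other cases the result is zero. Every vertex is the source of such a path.

Put $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$ and $v^*=v$. For paths $p$ and $q$ the relations give
\begin{equation}\label{orth}
p^*p=r(p),\qquad p^*q=0\ \text{ if neither path is an initial segment of the other.}
\end{equation}
Let $L_n$ be the span of the products of at most $n$ generators. Cancelling the subwords $e^*f$ shows that
\begin{equation}\label{span}
L_n=\operatorname{span}\big\{\,pq^*\ \big\vert\ r(p)=r(q),\ |p|+|q|\le n\,\big\},\qquad n\geq 1.
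\end{equation}
By definition, $\GKdim L_\K(E)=\limsup_{n}\,\log(\dim L_n)/\log n$.

\subsection{$\mathbb Z$-monoids}

A \emph{$\mathbb Z$-monoid} is a monoid $T$ with an action $x\mapsto{}^n x$ of $\mathbb Z$ by automorphisms. The elements ${}^nx$ are the \emph{shifts} of $x$, and $x$ is \emph{periodic} if ${}^nx=x$ for some $n>0$. Sums and shifts of periodic elements are periodic. We write $x\le y$ if $y=x+z$ for some $z$. By an \emph{ideal} we always mean a $\mathbb Z$-order-ideal, that is, a submonoid $I$ closed under shifts such that $x\le y\in I$ implies $x\in I$.

The quotient $T/I$ identifies $x$ and $y$ when $x+a=y+b$ for some $a,b\in I$. Any ideal containing $I$ is a union of classes of this congruence. Consequently the zero class is $I$ and, for ideals $I\subseteq J$, the ideals of $J/I$ are the $J'/I$ with $J'$ an ideal between $I$ and $J$; moreover $(J/I)/(J'/I)=J/J'$. The following notions are those of~\cite{hsv}.

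\begin{deff}
Let $T$ be a $\mathbb Z$-monoid.
\begin{enumerate}[\upshape(i)]
\item $T$ is \emph{cyclic} if all its elements are periodic. It is \emph{non-comparable} if neither ${}^nx\le x$ nor $x\le{}^nx$ holds for any $x\ne0$ and $n\neq0$.

\item A \emph{composition series} is a chain of ideals $0=I_0\subset\dots\subset I_n=T$ whose factors $I_{i+1}/I_i$ are \emph{simple}, that is, have no proper non-zero ideal. Equivalently, it is a finite maximal chain of ideals from $0$ to $T$.

\item The \emph{upper cyclic series} is the chain $0=I_0\subset\dots\subset I_n$ in which $I_{i+1}/I_i$ is the largest cyclic ideal of $T/I_i$, continued until $T/I_n$ has no non-zero cyclic ideal. Its \emph{leading ideal} is $I_n$ and its length is $l_c(T)=n$.
\end{enumerate}
\end{deff}

\section{Counting paths in the talented monoid}\label{sec3}

\subsection{The counting homomorphisms}

We write $v$ for $v(0)\in T_E$. Recall that the defining relations of $T_E$ are
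\begin{equation}\label{rel}
w(i)=\sum_{s(e)=w}r(e)(i+1),\qquad w\text{ not a sink},\ i\in\mathbb Z.
\end{equation}
We begin with their immediate consequences.

\begin{lemma}\label{basic}
Let $E$ be a graph and $I$ an ideal of $T_E$.
\begin{enumerate}[\upshape(1)]
\item A path of length $m$ from $w$ to $v$ gives ${}^mv\le w$. So $w\in I$ and $w\Rightarrow v$ imply $v\in I$.

\smallskip

\item Every vertex is a sum of shifts of basic vertices to which it connects. So $I$ consists of the sums of shifts of the basic vertices in $I$.

\smallskip

\item $T_E$ has a composition series.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{rel} along the path.

(2) If $w$ is not basic, apply \eqref{rel} to it. No $r(e)$ connects back to $w$, so each connects to fewer vertices than $w$ does, and we may use induction on this number. The second statement follows from the first and (1).

(3) Both sides of \eqref{rel} are non-empty sums, so $0$ is an ideal. By (2) there are only finitely many ideals, and we take a maximal chain of them.
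\end{proof}

Let $\mathcal F$ be the $\mathbb Z$-monoid of all functions $f:\mathbb Z\to\mathbb N$, with $({}^mf)(n)=f(n-m)$. Let $\overline{\mathcal F}$ be obtained from it by identifying functions which differ at only finitely many points. For a vertex $v$, define $N_v(w(i))\in\mathcal F$ by
\[
N_v(w(i))(n)=\text{the number of paths of length $n-i$ from $w$ to $v$},
\]
which is zero for $n<i$.

\begin{lemma}\label{count}
Let $v$ be a basic vertex of a graph $E$. Then $N_v$ defines a homomorphism of $\mathbb Z$-monoids
\[
\tau_v:T_E\to\mathcal F\ \text{ if $v$ is a sink},\qquad\quad
\tau_v:T_E\to\overline{\mathcal F}\ \text{ if $v$ is on a cycle},
\]
with the following properties.
\begin{enumerate}[\upshape(1)]
\item The set $\ker\tau_v=\tau_v^{-1}(0)$ is an ideal. A vertex belongs to it if and only if it does not connect to $v$.

\smallskip

\item If $I$ is an ideal and $v\notin I$, then $I\subseteq\ker\tau_v$. Hence $\tau_v$ is defined on $T_E/I$.
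\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $N_v$ commutes with shifts. Sorting the paths from $w$ to $v$ by their first edge, we see that $N_v(w(i))$ and $\sum_{s(e)=w}N_v(r(e)(i+1))$ agree, except for the path of length zero when $w=v$ and $n=i$. This exception does not arise in \eqref{rel} if $v$ is a sink, and it disappears in $\overline{\mathcal F}$. So $\tau_v$ is well-defined.

(1) In $\mathcal F$ and in $\overline{\mathcal F}$ a sum is zero only if its terms are, so $\ker\tau_v$ is an ideal. The function $N_v(w)$ is non-zero exactly when $w\Rightarrow v$, and in that case it has infinite support if $v$ is on a cycle.

(2) By Lemma~\ref{basic}, $I$ consists of sums of shifts of its vertices, and none of these connects to $v$.
\end{proof}

\subsection{Cyclic and non-comparable quotients}

By Lemma~\ref{basic}(1), an ideal contains all or none of the vertices of a cycle. So for ideals $I\subseteq J$ we may speak of the cycles in $J\setminus I$.

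\begin{lemma}\label{types}
Let $E$ be a graph and $I\subseteq J$ ideals of $T_E$.
\begin{enumerate}[\upshape(1)]
\item $J/I$ is non-comparable if and only if $J\setminus I$ contains no cycle.

\smallskip

\item If $J/I$ is cyclic, then $J\setminus I$ contains no sink and no two distinct cycles $C\Rightarrow D$. The converse holds if $E$ has disjoint cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(2), every $x\in J/I$ is a sum of shifts of basic vertices in $J\setminus I$.

(1) A vertex $v$ on a cycle $C$ in $J\setminus I$ is non-zero in $J/I$ and satisfies ${}^{|C|}v\le v$. If there is no such cycle, then $x$ is a sum of shifts of sinks in $J\setminus I$, and the number of times $v(n)$ occurs in this sum is $\tau_v(x)(n)$. So these shifts generate $J/I$ freely. For $x\neq0$ and $m\ne0$, the elements $x$ and ${}^mx$ are different sums of equally many free generators, and are therefore not comparable.

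(2) Let $J/I$ be cyclic. If $v\in J\setminus I$ were a sink, then $\tau_v(v)$ would be periodic, whereas it is the characteristic function of $\{0\}$. Suppose that $C\Rightarrow D$ are distinct cycles in $J\setminus I$, based at $w$ and $v$, and let $p$ be a path from $w$ to $v$. Applying $\tau_v$ to an equality ${}^mw=w$ in $J/I$, with $m>0$, gives $N_v(w)(n)=N_v(w)(n-m)$ for all large $n$. So $N_v(w)$ is bounded. But for every $j$ the $j+1$ paths
\[
C^{\,a|D|}\;p\;D^{\,(j-a)|C|},\qquad 0\le a\le j,
\]
go from $w$ to $v$ and have the same length. They are distinct, as one sees by counting the occurrences of an edge of $C$ which is not in $D$. This is a contradiction.

For the converse, let $C$ be a cycle in $J\setminus I$ and $e$ an exit of $C$. The basic vertices to which $r(e)$ connects lie in $J$, and are not on $C$ by Lemma~\ref{paths}(1). By the hypothesis they lie in $I$, so $r(e)\in I$ by Lemma~\ref{basic}(2). Applying \eqref{rel} once around $C$ now gives $v={}^{|C|}v$ in $J/I$ for each $v$ on $C$. Thus every element of $J/I$ is a sum of periodic elements.
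\end{proof}

\section{Composition series and the Gelfand-Kirillov dimension}\label{sec4}

We can now prove the main theorem, \cite[Theorem~4.2]{hsv}. The equivalence of (1) and (3) is originally from~\cite{zel}.

\begin{thm}[Hazrat, Sebandal, Vilela]\label{main}
For a finite graph $E$ and a field $\K$, the following conditions are equivalent.
\begin{enumerate}[\upshape(1)]
\item $E$ has disjoint cycles;

\item $T_E$ has a composition series in which each factor is cyclic or non-comparable;

\item $\GKdim L_\K(E)<\infty$.
\end{enumerate}
When they hold, every composition series of $T_E$ is as in {\upshape(2)}.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) By Lemma~\ref{basic}(3), it suffices to show that every simple quotient $J/I$ of ideals is cyclic or non-comparable. Let $v,w\in J\setminus I$ be basic. By Lemma~\ref{count}, the ideal $J\cap\ker\tau_v$ contains $I$ and omits $v$, so it equals $I$. Hence $w\notin\ker\tau_v$, that is, $w\Rightarrow v$. Thus the basic vertices in $J\setminus I$ all connect to one another. By Lemma~\ref{paths}(1) they form a single sink or a single cycle, and Lemma~\ref{types} shows that $J/I$ is non-comparable or cyclic, respectively.

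(2) $\Rightarrow$ (1) Two distinct cycles with a common vertex would lie in the same difference $I_{i+1}\setminus I_i$ of the series. By Lemma~\ref{types}, $I_{i+1}/I_i$ would be neither cyclic nor non-comparable.

(1) $\Rightarrow$ (3) If $E$ has $d$ cycles, then $\dim L_n=O(n^{2d})$ by \eqref{span} and Lemma~\ref{paths}(2).

(3) $\Rightarrow$ (1) Suppose $C$ and $D$ are distinct cycles based at $v$, both of length at most $b$. By \eqref{orth}, $C^*C=D^*D=v$ and $C^*D=D^*C=0$. So the $2^n$ words of length $n$ in the letters $C,D$ satisfy $x^*y=\delta_{x,y}\,v$, and are linearly independent. Hence $\dim L_{bn}\ge2^n$ and the dimension is infinite.
\end{proof}

We turn to the exact value of the dimension. The next lemma is a form of the formula in~\cite{zel}.

\begin{lemma}\label{growth}
Let $E$ be a graph with disjoint cycles. Let $c_1$ be the greatest length of a chain of cycles, and $c_2$ the greatest length of a chain of cycles which connect to a sink, the empty chain being allowed. Then $\GKdim L_\K(E)$ is $2c_1$ if $c_1=c_2$, and $2c_1-1$ otherwise.
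\end{lemma}

\begin{proof}
The cycles whose edges a path uses form a chain. So $\dim L_n=O(n^{2c_1})$ by \eqref{span} and Lemma~\ref{paths}(2). Suppose $c_1\ne c_2$. Then the last cycle in a chain of length $c_1$ has no exit, as an exit would lead to a further cycle or to a sink. Hence, if $r(p)=r(q)$ and both $p$ and $q$ use edges from $c_1$ cycles, they end with the same edge $e$ of a cycle without exit. Since $ee^*=s(e)$, the expression $pq^*$ can be shortened. Thus in \eqref{span} we may assume that $p$ or $q$ uses edges from fewer than $c_1$ cycles, and $\dim L_n=O(n^{2c_1-1})$.

For the lower bounds, choose a chain $C_1\Rightarrow\dots\Rightarrow C_m$, a vertex $z$ and a set $X_n\subseteq zL_\K(E)z$ as follows. If $c_1=c_2$, take $m=c_1$, a chain which connects to a sink $z$, and $X_n=\{z\}$. Otherwise take $m=c_1-1$, a chain which connects to one further cycle $C$ based at $z$, and $X_n=\{C,C^2,\dots,C^n\}$. The elements of $X_n$ are non-zero by \eqref{orth} and have different degrees, so they are linearly independent.

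Let $v_i$ be the base of $C_i$, put $v_{m+1}=z$, and let $t_i$ be a shortest path from $v_i$ to $v_{i+1}$. Let $P_n$ consist of the paths
\[
C_1^{a_1}t_1\cdots C_m^{a_m}t_m,\qquad 1\le a_i\le n,
\]
with $P_n=\{z\}$ if $m=0$. Counting the occurrences of an edge of $C_i$ recovers $a_i$, so $|P_n|=n^m$. As $z$ connects to none of $C_1,\dots,C_m$, these paths visit $z$ only at their ends. So $p^*q=\delta_{p,q}\,z$ for $p,q\in P_n$, by \eqref{orth}. It follows that the elements $pxq^*$, with $p,q\in P_n$ and $x\in X_n$, are linearly independent: multiplying a linear relation by $p^*$ on the left and $q$ on the right leaves a relation among the elements of $X_n$. They lie in $L_{bn}$ for a constant $b$, and their number is $n^{2c_1}$ in the first case and $n^{2c_1-1}$ in the second.
\end{proof}

The following is \cite[Theorem~4.4]{hsv}. The proof also shows that the largest ideals which enter the statement exist.

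\begin{thm}[Hazrat, Sebandal, Vilela]\label{dimension}
Suppose that the finite graph $E$ has disjoint cycles. Denote by $S$ the largest non-comparable ideal of $T_E$ and by $I$ the leading ideal of its upper cyclic series, and put $d_1=l_c(T_E/S)$ and $d_2=l_c(T_E/(S+I))$. Then
\[
\GKdim L_\K(E)=\begin{cases}2d_1&\text{if $d_1=d_2$,}\\ 2d_1-1&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
By Lemma~\ref{growth} it suffices to show that $d_1=c_1$ and $d_2=c_2$.

Call a set $B$ of basic vertices \emph{closed} if it contains every basic vertex to which one of its members connects. The basic vertices of an ideal form a closed set. Conversely, for closed $B$, the intersection of the ideals $\ker\tau_v$ over the basic $v\notin B$ is an ideal whose set of basic vertices is $B$, by Lemma~\ref{count}(1). (The empty intersection is $T_E$.) By Lemma~\ref{basic}(2) this ideal consists of the sums of shifts of elements of $B$. So ideals correspond to closed sets, inclusions are preserved, and sums correspond to unions. By Lemma~\ref{types}(1), $S$ corresponds to the set of sinks.

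Let $J$ be an ideal. Call a cycle $C$ outside $J$ \emph{last} if it connects to no sink outside $J$ and to no other cycle outside $J$. Adding all the last cycles to the closed set of $J$ gives a closed set, and so an ideal $J^+$. By Lemma~\ref{types}(2), $J^+/J$ is cyclic. If $J'/J$ is any cyclic ideal, the same lemma shows that $J'\setminus J$ contains no sink and that its cycles are last, because everything they connect to lies in $J'$. Hence $J'\subseteq J^+$. So the upper cyclic series of $T_E/J$ is the image of $J\subset J^+\subset J^{++}\subset\cdots$, continued as long as it increases.

If $J$ contains all the sinks, each step removes exactly the minimal elements from the partially ordered set of the remaining cycles. Therefore
\begin{equation}\label{height}
l_c(T_E/J)=\text{the greatest length of a chain of cycles outside $J$},\qquad J\supseteq S.
\end{equation}
Taking $J=S$ gives $d_1=c_1$.

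Now start from $J=0$. No sink is ever added, so $I$ contains no cycle which connects to a sink. It contains all the other cycles, since a minimal one among those omitted would be last for $I$, whereas $I^+=I$. So the cycles outside $S+I$ are exactly those which connect to a sink, and \eqref{height} gives $d_2=c_2$.
\end{proof}

Finally we recover \cite[Corollary~4.5]{hsv}. To pass from groups to monoids we quote the result of Ara, Hazrat, Li and Sims \cite[\S5]{arali} that $T_E$ is isomorphic, as a $\mathbb Z$-monoid, to the positive cone of $K_0^{\gr}(L_\K(E))$.

\begin{cor}\label{invariance}
Two finite graphs $E$ and $F$ satisfy $\GKdim L_\K(E)=\GKdim L_\K(F)$ whenever $T_E\cong T_F$ as $\mathbb Z$-monoids. In particular this holds when the ordered groups $K_0^{\gr}(L_\K(E))$ and $K_0^{\gr}(L_\K(F))$ are $\mathbb Z$-isomorphic.
\end{cor}

\begin{proof}
By Theorem~\ref{main} the $\mathbb Z$-monoid $T_E$ decides whether the dimension is finite, and by Theorem~\ref{dimension} it then determines the value. A $\mathbb Z$-isomorphism of the ordered groups restricts to one of their positive cones.
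\end{proof}

\end{document}
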